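\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\key}[1]{\mathsf{#1}}
\newcommand{\val}{\key{val}}
\newcommand{\com}{\key{com}}
\newcommand{\prop}{\key{prop}}
\newcommand{\new}{\key{new}}
\newcommand{\free}{\key{free}}
\newcommand{\fix}{\key{fix}}
\newcommand{\noop}{\key{skip}}
\newcommand{\emp}{\key{emp}}
\newcommand{\true}{\key{true}}
\newcommand{\false}{\key{false}}
\newcommand{\EQ}{\key{eq}}
\newcommand{\supp}{\key{supp}}
\newcommand{\dom}{\key{dom}}
\newcommand{\FV}{\key{fv}}
\newcommand{\up}{\key{up}}
\newcommand{\down}{\key{down}}
\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\Heap}{\mathit{Heap}}
\newcommand{\Rel}{\mathit{Rel}}
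\newcommand{\Out}{\mathit{Out}}
\newcommand{\SL}{\mathbf{L}}
\newcommand{\SLC}{\mathbf{L}^{\wedge}}
\newcommand{\SLF}{\mathbf{L}^{\wedge}_{\mathrm{fs}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\blank}{\mbox{-}}
\newcommand{\letin}[2]{\key{let}\;#1\;\key{in}\;#2}
\newcommand{\cond}[3]{\key{if}\,(#1)\,\key{then}\,#2\,\key{else}\,#3}
\newcommand{\tri}[3]{\{#1\}\,#2\,\{#3\}}
\newcommand{\qd}[3]{[#1]\,#2\,[#3]}
\newcommand{\ff}[1]{[\![#1]\!]}
\newcommand{\rr}[1]{(\!|#1|\!)}
\newcommand{\re}[1]{\lfloor #1\rfloor}
\newcommand{\res}[1]{\langle #1\rangle}

\title{Relational Parametricity for Separation Logic\\ with Conjunction and Abstract Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birkedal and Yang proved an abstraction theorem for separation logic with higher-order frame rules. They left open whether a parametric model can validate the conjunction rule, and whether one exists for higher-order separation logic. We construct both models. For the conjunction rule, we determine exactly which relations between the hidden states of initializable modules support the abstraction theorem. For higher-order separation logic, we allow arbitrary relations and an unrestricted rule of consequence, and we constrain only the form of the interface. For precise first-order interfaces, we prove an abstraction theorem that has both features and allows arbitrary hidden relations.
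\end{abstract}

\section{Introduction}

Separation logic~\cite{Rey02} offers two ways of keeping the representation of a module from its clients. With higher-order frame rules~\cite{OYR,BTY}, the invariant of the module is left out of the interface and added after the client has been verified. With abstract predicates~\cite{PB,BBT}, it appears in the interface as a quantified variable. In either case one hopes for an abstraction theorem in the sense of Reynolds~\cite{Rey83}: a verified client should preserve any relation between two implementations that the module operations preserve.

Birkedal and Yang~\cite{BY} proved such a theorem for frame rules. Write $\qd{s}{(c_0,c_1)}{t}$ when the commands $c_0,c_1$ take $s$-related heaps to $t$-related heaps, and $\EQ(P)$ for the identity relation on the heaps satisfying $P$. The simplest case of their theorem says that if $\tri{P_1}{x}{Q_1}\Rightarrow\tri{P}{M(x)}{Q}$ is provable, then
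\begin{equation}\label{eq:abs}
\qd{\EQ(P_1)*r}{(c_0,c_1)}{\EQ(Q_1)*r}
\;\implies\;
\qd{\EQ(P)*r}{(M(c_0),M(c_1))}{\EQ(Q)*r},
\end{equation}
where $r$ relates the hidden states of the two implementations. Their logic has neither abstract predicates nor the conjunction rule
\begin{equation}\label{eq:conj}
\tri{P}{M}{Q}\wedge\tri{P'}{M}{Q'}\;\Rightarrow\;\tri{P\wedge P'}{M}{Q\wedge Q'}.
\end{equation}
Finding a parametric model for each is posed as a problem in~\cite[Section~10]{BY}.

Each extension meets an obstacle. For the conjunction rule, consider Reynolds's example~\cite{OYR}. The command $\noop$ satisfies $\tri{\emp\vee c\mapsto 0,0}{x}{\emp}$ under the hidden invariant $\true$. From this triple we get $\tri{c\mapsto0,0}{x}{\emp}$ by consequence, $\tri{c\mapsto0,0}{x}{c\mapsto0,0}$ by framing, and then $\tri{c\mapsto0,0}{x}{\false}$ by~\eqref{eq:conj}. So~\eqref{eq:abs} fails for $r=\EQ(\true)$. For abstract predicates, the obstacle is the rule of consequence. Thamsborg, Birkedal and Yang~\cite{TBY} observed that entailments such as
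\begin{equation}\label{eq:bad}
(c\mapsto0,0)\wedge(\alpha*\beta)\;\models\;(c\mapsto0,0)*(\alpha\vee\beta)
\end{equation}
hold when $\alpha,\beta$ denote sets of heaps and fail when they denote relations.

An abstraction theorem with no hypotheses is therefore false. We prove the following three.
\begin{enumerate}
\item \emph{Conjunction} (Theorems~\ref{thm:conj} and~\ref{thm:sharp}). There is a parametric model of the conjunction rule, the ordinary frame rule for all assertions, and the higher-order frame rules for precise invariants. Its worlds are the relations that we call \emph{unambiguous}. Neither projection of such a relation has to be precise. For a module with an uninitialized state, the condition is also necessary.
\item \emph{Abstract predicates} (Theorems~\ref{thm:sound} and~\ref{thm:abs}). There is a parametric model of higher-order separation logic with all frame rules, in which consequence may use every entailment true of sets of heaps, including~\eqref{eq:bad}. It gives an abstraction theorem for arbitrary relations and for interfaces of every order. The form of the interface is restricted, but the proof of the client is not.
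\item \emph{Both} (Theorem~\ref{thm:both}). Suppose that the operations are first-order, and that each is specified by one triple with a precise precondition. Then the proof of the client may use conjunction and abstract predicates together, and $r$ is arbitrary.
\end{enumerate}

Two ideas underlie these results. The first is that the part of the heap owned by the client must be recoverable from the two runs even after fresh locations have been renamed \emph{independently} in each run. The second is to encode relations as predicates. We add a ghost location for each pair of heaps other than the empty pair, and let a cell at that location stand for the pair. The enlarged set of heaps is isomorphic to the original one, so it validates the same entailments. Yet every relation is now the image of a set of heaps under a map that preserves $*$ and unions.

\subsection{Related Work}

The language, the proof rules, the relational reading of triples and the Kripke semantics of specifications come from~\cite{BY}, which follows Benton and Leperchey~\cite{BL} in treating allocation by FM domain theory. In the unary setting, O'Hearn, Yang and Reynolds~\cite{OYR} reconciled conjunction with the second-order frame rule when either the invariant or the preconditions of the operations are precise. Birkedal, Torp-Smith and Yang~\cite{BTY} extended the first alternative to higher orders. Our first and third results are relational counterparts of these two alternatives.

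The closest work on abstract predicates is~\cite{TBY}. It gives criteria for an entailment to lift from sets to relations, in a fragment without implication or separating implication, and proves representation independence for client proofs that use only liftable entailments. We need no lifting condition and allow all connectives and higher-order quantifiers in proofs. The settings differ, however: \cite{TBY} has integer addresses and upward closed assertions, and allows additive conjunction over abstract predicates in interfaces. Example~\ref{exa:bad} shows that the last feature cannot be combined with unrestricted consequence.

Mapping instrumented states to concrete ones is a familiar technique; see fictional separation logic~\cite{JB} and the reification maps of the Views framework~\cite{Views}. Birkedal et al.~\cite{Free} obtain trace properties by instantiating abstract predicates with ghost state. What is particular to our encoding is that the instrumented states are again ordinary heaps. The proof of our third result uses greatest local actions~\cite{OYR,COY}, and an abstract execution that faults when the client interferes with the module, as in work on data refinement~\cite{FOTY}. Banerjee et al.~\cite{BNNN} develop a relational logic for data abstraction based on dynamic frames, and they point to the missing conjunction rule as a drawback of~\cite{BY}.

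Sections~\ref{sec:prog}--\ref{sec:sem} give the language, the logics and the semantics of programs. Section~\ref{sec:general} isolates the part of the soundness proof common to our models. Sections~\ref{sec:rel} and~\ref{sec:conj} construct the two parametric models, and Section~\ref{sec:abs} proves the abstraction theorems for interfaces. Examples and open questions follow.

\section{Programs and Assertions}\label{sec:prog}

We use the language of~\cite{BY}, with immutable stack variables $i$, identifiers $x$, and cells with fields $f\in\{0,1\}$:
\[
\begin{array}{rcl}
\tau&::=&\com\mid\val\to\tau\mid\tau\to\tau\\
E&::=&i\mid0\mid1\mid-1\mid E+E\mid E-E\\
M&::=&x\mid\lambda i.M\mid M\,E\mid\lambda x{:}\tau.M\mid M\,M\mid\fix\,M\mid\cond{E{=}E}{M}{M}\mid M;M\\
&\mid&\letin{i{=}\new}{M}\mid\free(E)\mid\letin{i{=}E.f}{M}\mid E.f:=E.
\end{array}
\]
Terms are simply typed. We abbreviate $\letin{i{=}\new}{\free(i)}$ to $\noop$, and $\fix\,\lambda x{:}\com.x$ to $\Omega$.

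Assertions may also contain \emph{logical variables}, of sorts $\sigma::=\prop\mid\val\to\sigma\mid\sigma\to\sigma$. Those of sort $\val\to\cdots\to\val\to\prop$, including $\prop$ itself, are \emph{predicate variables}. An assertion is a simply typed $\lambda$-term of sort $\prop$ built from variables, expressions and
\[
E=E,\quad E\le E,\quad E\mapsto E,E,\quad\emp,\quad P*P,\quad P\mathbin{-\!\!*}P,\quad P\wedge P,\quad\neg P,\quad\exists a.P,
\]
where $a$ is a stack variable or a logical variable. We write $E\mapsto\blank$ for $\exists i,j.\,E\mapsto i,j$, and similarly for a single field.

For a countably infinite set $A$ of locations, let
\[
\Val_A=A+\mathit{Int}+\{\mathit{default}\},\qquad \Heap_A=A\rightharpoonup_{\mathrm{fin}}\Val_A\times\Val_A .
\]
Addition and subtraction return $\mathit{default}$ unless both arguments are integers, and $\le$ holds only between integers. The union of disjoint heaps is $h\bullet h'$, and the empty heap is $[]$. The \emph{standard semantics} $\ff{P}^A_\rho\subseteq\Heap_A$ interprets $\prop$ by the full power set, function sorts by full function spaces, and the connectives as usual. A set of heaps is \emph{precise} if every heap has at most one subheap in it. An assertion is precise if its meaning is precise in every environment. Precise sets are closed under $*$.

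\begin{lem}\label{lem:iso}
A bijection $A\to B$ induces bijections on values, heaps and all sorts, and these commute with the semantics of assertions. In particular, entailment and precision do not depend on $A$.
\end{lem}
\begin{proof}
By induction on assertions. The semantics uses no structure on locations except equality.
\end{proof}

We fix a countably infinite set $\Loc$ of actual locations, and omit the index $A$ when $A=\Loc$.

\section{Separation Logic}\label{sec:logic}

Specifications are built from triples $\tri PMQ$ and equations $E=E$, $M=M$, using $\wedge,\vee,\Rightarrow$, quantifiers over all three kinds of variables, and invariant extension $\varphi\otimes P$. The logic $\SL$ consists of many-sorted intuitionistic logic with equality, the $\beta$, $\eta$ and unfolding equations for terms, and the rules in Figure~\ref{fig:rules}. It is the logic of~\cite{BY} with higher-order assertions and quantification over logical variables.

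The logic $\SLC$ adds the conjunction rule~\eqref{eq:conj} to the Hoare rules, and permits $\varphi\otimes P$ only when $P$ is precise. Reynolds's example shows that some such restriction is unavoidable. The ordinary frame rule remains available for all assertions.

\begin{figure}[t]
\hrule\medskip
\centerline{\sc Hoare Rules}
\[
\begin{array}{c}
(\forall a.\tri PMQ)\Rightarrow\tri{\exists a.P}M{\exists a.Q}\quad(a\notin\FV(M))\\[.5ex]
\tri PMQ\wedge\tri{P'}M{Q'}\Rightarrow\tri{P\vee P'}M{Q\vee Q'}\\[.5ex]
\tri{P'}M{Q'}\Rightarrow\tri PMQ\quad(P\models P'\mbox{ and }Q'\models Q)\\[.5ex]
\tri PMQ\Rightarrow\tri{P*R}M{Q*R}\\[.5ex]
\tri PMR\wedge\tri RNQ\Rightarrow\tri P{M;N}Q\\[.5ex]
\tri{P\wedge E{=}F}MQ\wedge\tri{P\wedge E{\ne}F}NQ\Rightarrow\tri P{\cond{E{=}F}MN}Q\\[.5ex]
(\forall i.\tri{P*i\mapsto0,0}MQ)\Rightarrow\tri P{\letin{i{=}\new}M}Q\quad(i\notin\FV(P,Q))\\[.5ex]
(\forall i.\tri{P*E\mapsto i,E_1}MQ)\Rightarrow\tri{\exists i.P*E\mapsto i,E_1}{\letin{i{=}E.0}M}Q\quad(i\notin\FV(E,Q))\\[.5ex]
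\tri{E\mapsto\blank}{\free(E)}\emp\qquad
\tri{E\mapsto\blank,E_1}{E.0:=F}{E\mapsto F,E_1}
\end{array}
\]
\centerline{\sc Invariant Extension}
\[
\begin{array}{c}
\varphi\Rightarrow\varphi\otimes R\qquad
\tri PMQ\otimes R\Leftrightarrow\tri{P*R}M{Q*R}\qquad
(\varphi\otimes R)\otimes R'\Leftrightarrow\varphi\otimes(R*R')\\[.5ex]
\mbox{$-\otimes R$ fixes equations and commutes with $\wedge,\vee,\Rightarrow$ and with quantifiers not binding in $R$}
\end{array}
\]
\centerline{\sc Fixed-Point Induction}
\[
\begin{array}{c}
(\forall x.\,\gamma(x)\Rightarrow\gamma(M\,x))\Rightarrow\gamma(\fix\,M)\quad(x\mbox{ fresh})\\[.5ex]
\gamma::=\tri PCQ\mid\gamma\wedge\gamma\mid\forall x.\gamma\mid\forall a.\gamma\qquad
C::=[\;]\mid\lambda i.C\mid C\,E\mid\lambda x.C\mid C\,M\mid\fix\,C\mid C;M
\end{array}
\]
\hrule
\caption{Proof Rules. The rules for field $1$ are symmetric, and $\models$ is entailment in the standard semantics.}
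\label{fig:rules}
\end{figure}

\section{Semantics of Programming Language}\label{sec:sem}

Finite permutations of $\Loc$ act on values and heaps. A set $L$ \emph{supports} an object if every permutation fixing $L$ pointwise fixes the object, and $\supp$ denotes the least finite support. Types denote pointed FM-cpos, as in~\cite{BL,BY}. Thus all elements are finitely supported, finitely supported chains have least upper bounds, and function spaces consist of the finitely supported continuous functions. Chains in FM-cpos are always assumed to be finitely supported. The letters $K,L$ range over finite subsets of $\Loc$, and ``for large $L$'' means for all finite supersets of some finite set.

We interpret commands in direct style, using the dynamic allocation monad (see~\cite{Pitts}). Write $h\sim_Lh'$ if $h'=\pi\cdot h$ for a permutation $\pi$ fixing $L$ pointwise. A \emph{result} consists of a finite set $K$ and a $\sim_K$-class of heaps whose supports contain $K$. Its support is $K$. Let $\res h_L$ be the result given by $K=L\cap\supp(h)$ and the class of $h$. It represents $h$ with all locations outside $L$ regarded as freshly allocated. Every result supported by $L$ has this form. Since every bijection between finite sets of locations extends to a finite permutation,
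\begin{equation}\label{eq:res}
\res h_L=\res{h'}_L\iff h\sim_Lh'.
\end{equation}
Let $\Out$ be the flat FM-cpo of results and $\mathit{err}$, with least element $\bot$. Put $\res h_L|_K=\res h_{L\cap K}$, and let $|_K$ fix $\mathit{err}$ and $\bot$.

The semantics has a parameter $G$, a countable set of \emph{ghost values} on which permutations act trivially. The actual semantics is the case $G=\emptyset$, for which we omit the superscript. Define
\[
\ff\com^G=\Heap\to\Out,\qquad
\ff{\val\to\tau}^G=(\Val+G)\to\ff\tau^G,\qquad
\ff{\tau'\to\tau}^G=\ff{\tau'}^G\to\ff\tau^G .
\]
Stack variables may hold ghosts, but the heaps on which commands run never contain them. Arithmetic treats ghosts like locations. Abstraction, application, $\fix$ and conditionals have their usual meaning. Sequencing and allocation are interpreted by
\[
\begin{array}{rcll}
(c;d)(h)&=&d(h')|_L&\mbox{where $L\supseteq\supp(c,d,h)$ and $c(h)=\res{h'}_L$,}\\[.5ex]
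\new(F)(h)&=&F(l)(h\bullet[l\mapsto0,0])|_L&\mbox{where $L\supseteq\supp(F,h)$ and $l\in\Loc\setminus L$,}
\end{array}
\]
and $(c;d)(h)=c(h)$ if $c(h)$ is $\bot$ or $\mathit{err}$.

These definitions do not depend on the choices made. For fixed $L$, two choices of $h'$ or $l$ differ by a permutation fixing $L$, and $L$ supports the right-hand side. A choice that is valid for $L'\supseteq L$ is valid for $L$, and gives the same value because it avoids $L'\setminus L$. Both operations are continuous, since a chain of commands is eventually constant at each heap.

Deallocation, lookup and update denote the everywhere undefined command if the address, or the value to be written, is a ghost. Otherwise they give $\mathit{err}$ if the address is not allocated. In the remaining case, lookup runs its body with the value found, while deallocation and update return $\res{h'}_{\supp(h')}$ for the modified heap $h'$. This defines $\ff M^G_{\rho,\eta}$, where $\rho$ interprets stack variables and $\eta$ identifiers.

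\section{A General Construction}\label{sec:general}

We shall need three models of the specification logic. The argument that they share is that of~\cite[Sections~5 and~6]{BY}, except that we separate the worlds from the monoid that extends them.

Fix one of the logics, a semantics of assertions, and an interpretation of terms in pointed cpos or FM-cpos. We assume that abstraction, application and $\fix$ are standard, and that sequencing is strict in its first argument. We also allow the product of two such interpretations. A \emph{triple structure} consists of
\begin{itemize}
\item a set $W$ of worlds, with an action $w\cdot s$ of a commutative monoid $\cE$;
\item a map $\iota$ from sets of heaps (precise ones, in the case of $\SLC$) to $\cE$, with $\iota(p*q)=\iota(p)\iota(q)$;
\item a relation $w\Vdash\tri pdq$, where $p,q$ are sets of heaps and $d$ is in the domain of type $\com$.
\end{itemize}
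These must satisfy four conditions.
\begin{itemize}
\item[(T1)] If $w\Vdash\tri pdq$, then $w\cdot s\Vdash\tri pdq$.
\item[(T2)] $w\cdot\iota(u)\Vdash\tri pdq$ iff $w\Vdash\tri{p*u}d{q*u}$.
\item[(T3)] The set $\{d\mid w\Vdash\tri pdq\}$ is \emph{admissible}: it contains $\bot$ and is closed under least upper bounds of chains.
\item[(T4)] At each world and in each environment, the premises of a Hoare rule imply its conclusion.
\end{itemize}
Satisfaction is defined by
\[
\begin{array}{lcl}
(\rho,\eta,w)\models\tri PMQ&\iff&w\Vdash\tri{\ff P_\rho}{\ff M_{\rho,\eta}}{\ff Q_\rho},\\
(\rho,\eta,w)\models\varphi\otimes P&\iff&(\rho,\eta,w\cdot\iota(\ff P_\rho))\models\varphi,\\
(\rho,\eta,w)\models\varphi\Rightarrow\psi&\iff&\mbox{for all $s\in\cE$, $(\rho,\eta,w\cdot s)\models\varphi$ implies $(\rho,\eta,w\cdot s)\models\psi$.}
\end{array}
\]
Equations mean equality of denotations. Conjunction, disjunction and the quantifiers are interpreted at the current world.

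\begin{lem}\label{lem:general}
In a triple structure, every theorem of the logic holds at every $(\rho,\eta,w)$.
\end{lem}
\begin{proof}
By (T1), commutativity and induction, a specification true at $w$ is true at $w\cdot s$. So we have a Kripke model with constant domains. It validates intuitionistic logic and $\varphi\Rightarrow\varphi\otimes R$, and the equations for terms hold in the interpretation. The rule distributing $\otimes$ over triples is (T2), and the rule for iterated extension follows from the equation for $\iota$. Distribution over implication follows from $(w\cdot\iota(u))\cdot s=(w\cdot s)\cdot\iota(u)$. The other distribution rules concern clauses that do not change the world.

For fixed-point induction, $\ff{C(x)}$ is strict and continuous in $x$. Admissible sets are closed under intersection, so by (T3) the values of $x$ satisfying $\gamma(x)$ at $w$ form an admissible set. By the premise, this set contains every $\ff M^n(\bot)$. Hence it contains $\ff{\fix\,M}$.
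\end{proof}

\section{Relational Interpretation of Higher-Order Separation Logic}\label{sec:rel}

Let $\Rel$ be the set of all binary relations on $\Heap$, finitely supported or not. The relation $s*t$ consists of the pairs $(m_0\bullet n_0,m_1\bullet n_1)$ with $(m_0,m_1)\in s$ and $(n_0,n_1)\in t$. This makes $\Rel$ a commutative monoid with unit $I=\{([],[])\}$, and $*$ distributes over unions. Put $\EQ(p)=\{(h,h)\mid h\in p\}$ and $\delta(l,u,v)=\EQ(\{[l\mapsto u,v]\})$. The index $k$ always ranges over $\{0,1\}$.

We lift a relation $s$ to outcomes. Let $(o_0,o_1)\in T(s)$ if either $o_0=o_1=\bot$, or for large $L$ there is $(h_0,h_1)\in s$ with $o_k=\res{h_k}_L$. For a pair of commands $c=(c_0,c_1)$, the \emph{quadruple} $\qd sct$ holds if
\[
\forall f\in\Rel.\;\forall(h_0,h_1)\in s*f.\quad(c_0(h_0),c_1(h_1))\in T(t*f).
\]
Since $T$ is monotone, it is enough to consider singletons $f$. Operations on pairs of commands are taken componentwise.

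\begin{lem}\label{lem:laws}
Quadruples satisfy the following laws, and the symmetric laws for field $1$.
\begin{itemize}
\item[(Q1)] If $\qd sct$, $s'\subseteq s$ and $t\subseteq t'$, then $\qd{s'}c{t'}$.
\item[(Q2)] If $\qd sct$ for all $s$ in a possibly empty family $X$, then $\qd{\bigcup X}ct$.
\item[(Q3)] If $\qd sct$, then $\qd{s*u}c{t*u}$.
\item[(Q4)] If $\qd sct$ and $\qd tdu$, then $\qd s{c;d}u$.
\item[(Q5)] If $\qd{s*\delta(l,0,0)}{F(l)}t$ for all $l\in\Loc$, then $\qd s{\new(F)}t$.
\item[(Q6)] Let $l\in\Loc$ and $u,u',v\in\Val$. Then $\qd{\delta(l,u,v)}{\free(l)}I$ and $\qd{\delta(l,u,v)}{l.0:=u'}{\delta(l,u',v)}$. Moreover, $\qd{s*\delta(l,u,v)}{F(u)}t$ implies $\qd{s*\delta(l,u,v)}{\letin{i{=}l.0}{F(i)}}t$.
\item[(Q7)] The set $\{c\mid\qd sct\}$ is admissible.
\end{itemize}
\end{lem}
\begin{proof}
Laws (Q1)--(Q3) and (Q6) are immediate from the definitions, and (Q7) holds because $\Out$ is flat. For the other two, we use this observation: if a pair of results $(o_0,o_1)$ is in $T(u)$, then for \emph{every} $L$ there is $(n_0,n_1)\in u$ with $o_k|_L=\res{n_k}_L$. To see it, take representatives for a large $L'\supseteq L$.

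For (Q4), let $(h_0,h_1)\in s*f$. If both $c_k(h_k)$ are $\bot$, we are done. Otherwise, for large $L$ we have $c_k(h_k)=\res{h'_k}_L$ with $(h'_0,h'_1)\in t*f$, and $(c_k;d_k)(h_k)=d_k(h'_k)|_L$. Now $(d_0(h'_0),d_1(h'_1))\in T(u*f)$. So the composite outcomes are both $\bot$, or they are $\res{n_k}_L$ with $(n_0,n_1)\in u*f$.

For (Q5), let $(h_0,h_1)\in s*f$, take $L$ large and pick $l\notin L$. The heaps $h_k\bullet[l\mapsto0,0]$ are related by $s*\delta(l,0,0)*f$, so the outcomes of $F_k(l)$ on them are related by $T(t*f)$. Restrict these outcomes to $L$ and apply the observation.
\end{proof}

We now encode relations as predicates. Let $G$ be either empty or the \emph{full} set $\Heap^2\setminus I$, and let $A=\Loc+G$. Then $A$ is countably infinite and $\Val_A=\Val+G$. Assertions will treat ghosts as ordinary locations. Define the \emph{reification} of a cell by
\[
\re{[a\mapsto u,v]}=
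\begin{cases}
\delta(a,u,v)&\mbox{if $a\in\Loc$ and $u,v\in\Val$,}\\
\{(m_0,m_1)\}&\mbox{if $a=(m_0,m_1)\in G$ and $u=v=0$,}\\
\emptyset&\mbox{otherwise.}
\end{cases}
\]
For $H\in\Heap_A$, let $\re H$ be the $*$-product of the reifications of its cells. It has at most one element. For $p\subseteq\Heap_A$, let $\re p=\bigcup_{H\in p}\re H$. When $G=\emptyset$, this is $\EQ(p)$.

\begin{lem}\label{lem:reify}\leavevmode
\begin{enumerate}
\item Reification preserves unions, maps $\{[]\}$ to $I$, and satisfies $\re{p*q}=\re p*\re q$.
\item If $G$ is full, every relation is the reification of a set of heaps.
\item If $\re H\ne\emptyset$, distinct subheaps of $H$ have distinct reifications.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For disjoint $H,H'$ we have $\re{H\bullet H'}=\re H*\re{H'}$ by definition. It remains to show that $\re H*\re{H'}=\emptyset$ when both heaps contain a location $a$. We may assume that both factors are nonempty. If $a\in\Loc$, the two reified pairs both allocate $a$. If $a=(m_0,m_1)$, their $k$th components both contain $m_k$, and $m_k\ne[]$ for some $k$. In either case the pairs overlap.

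(2) Given $s$, take the heaps $[g\mapsto0,0]$ for $g\in s\setminus I$, together with $[]$ if $I\subseteq s$.

(3) The cells of $H$ reify to pairwise disjoint pairs of heaps, none of which is $([],[])$.
\end{proof}

The \emph{relational interpretation} reads assertions in the standard semantics over $A$, and terms as pairs $(\ff M^G_{\rho,\eta_0},\ff M^G_{\rho,\eta_1})$. It takes $W=\cE=\Rel$, acting by $*$, with $\iota(p)=\re p$ and
\[
r\Vdash\tri pcq\iff\qd{\re p*r}c{\re q*r}.
\]

\begin{thm}\label{thm:sound}
Every theorem of $\SL$ holds in the relational interpretation at every $(\rho,\eta_0,\eta_1,r)$.
\end{thm}
\begin{proof}
We check the conditions of Lemma~\ref{lem:general}, using Lemma~\ref{lem:reify}(1) throughout. That lemma gives (T2), while (T1) is (Q3) and (T3) is (Q7). We turn to the Hoare rules.

An entailment valid over $\Loc$ is valid over $A$ by Lemma~\ref{lem:iso}, and reification is monotone. So consequence follows from (Q1). The rules for existentials and disjunction follow from (Q1) and (Q2), the frame rule from (Q3), and sequencing from (Q4). In a conditional, the test has the same value in both programs and in the assertion, so one of the premises is the conclusion. For allocation, instantiate the premise at each $l\in\Loc$ and apply (Q5).

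Consider deallocation, update and lookup. If the address or the written value is a ghost, both commands are $\bot$ and (Q7) applies. Otherwise, the points-to assertion in the precondition reifies to a union of relations $\delta(l,u,v)$, where $l$ is the address and $u,v\in\Val$. The union is empty if the address is not a location. By (Q2) we may treat its members separately, and then (Q6), (Q3) and (Q1) apply. For lookup, we use the premise at $i=u$.
\end{proof}

\begin{rem}
The model of~\cite{BY} uses continuations, and its quadruples close the postcondition under observations. The arguments in the proof of~\cite[Theorem~5.2]{BY} establish (Q1)--(Q7) for those quadruples too, without using the finite support of relations. Theorems~\ref{thm:sound} and~\ref{thm:abs} use no other property of quadruples, so they also hold for that semantics. The next section does use our direct definition.
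\end{rem}

\section{The Conjunction Rule}\label{sec:conj}

In this section $G=\emptyset$, and sorts are interpreted in FM-sets: $\prop$ denotes the finitely supported sets of heaps, and function sorts denote finitely supported functions. We write $\SLF$ for $\SLC$ with entailment and precision read in this semantics. For the first-order assertions of~\cite{BY}, this changes nothing.

\begin{defi}
A finitely supported relation $r$ is \emph{unambiguous} if the following holds for large $L$. Whenever $(m_0,m_1),(m'_0,m'_1)\in r$ and the combinations below are defined,
\[
h\bullet m_0\sim_Lh'\bullet m'_0\quad\mbox{and}\quad h\bullet m_1\sim_Lh'\bullet m'_1\qquad\mbox{imply}\qquad h\sim_Lh'.
\]
A finitely supported relation is \emph{biprecise} if both its projections are precise.
\end{defi}

The two hypotheses in this implication may be witnessed by different permutations.

\begin{lem}\label{lem:unamb}\leavevmode
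\begin{enumerate}
\item A finitely supported relation with at least one precise projection is unambiguous.
\item If $r$ is unambiguous and $s$ is biprecise, then $r*s$ is unambiguous.
\item For finitely supported $p$, the relation $\EQ(p)$ is unambiguous iff $p$ is precise.
\end{enumerate}
\end{lem}
\begin{proof}
Let $p$ be precise and supported by $L$, and let $n,n'\in p$. Then $g\bullet n\sim_Lg'\bullet n'$ implies $g\sim_Lg'$. Indeed, if $\pi$ is the witness, then $\pi\cdot n$ and $n'$ are subheaps of one heap and both lie in $p$. So they are equal, and $\pi\cdot g=g'$.

For (1), apply this cancellation on the precise side. For (2), apply it on both sides to remove the $s$-parts, and use the hypothesis on $r$. For (3), one direction is (1). For the other, let $m,m'\in p$ with $h\bullet m=h'\bullet m'$. Taking $L$ large enough to support $h$ gives $h=h'$, and so $m=m'$.
\end{proof}

We keep the reading $\qd{\EQ(p)*r}c{\EQ(q)*r}$ of triples, but let $\cE$ be the monoid of biprecise relations. The clauses of Section~\ref{sec:general} then define satisfaction at every finitely supported relation.

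\begin{thm}[Abstraction with Conjunction]\label{thm:conj}
Every theorem of $\SLF$ holds at every $(\rho,\eta_0,\eta_1,r)$ with $r$ unambiguous. In particular, \eqref{eq:abs} holds for all such $r$ and all clients verified in $\SLF$.
\end{thm}
\begin{proof}
Let $W$ be the set of unambiguous relations. The monoid $\cE$ acts on $W$ by Lemma~\ref{lem:unamb}(2), and $\iota=\EQ$ maps precise predicates into $\cE$. The proof of Theorem~\ref{thm:sound} verifies (T1)--(T4), except for the conjunction rule.

Suppose that $r\Vdash\tri pcq$ and $r\Vdash\tri{p'}c{q'}$. Let $f$ be a singleton relation. It is biprecise, so $r*f$ is unambiguous. Let $(o_0,o_1)$ be the outcomes of $c$ on a pair in $\EQ(p\cap p')*r*f$. By the two assumptions,
\[
(o_0,o_1)\in T(\EQ(q)*r*f)\cap T(\EQ(q')*r*f).
\]
Unless both outcomes are $\bot$, for large $L$ there are $h\in q$, $h'\in q'$ and $(m_0,m_1),(m'_0,m'_1)\in r*f$ with
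\[
\res{h\bullet m_k}_L=o_k=\res{h'\bullet m'_k}_L\qquad(k=0,1).
\]
By~\eqref{eq:res} and unambiguity, $h\sim_Lh'$. A large $L$ supports $q'$, so $h\in q\cap q'$. Hence $(o_0,o_1)\in T(\EQ(q\cap q')*r*f)$, as required.
\end{proof}

We now show that unambiguity is necessary. To make all states of $r$ reachable by programs, we give the module an uninitialized state. For a location $e\notin\supp(r)$, put
\[
r^e=\delta(e,0,0)\;\cup\;(\delta(e,1,0)*r).
\]
Before initialization the module owns only the flag $e$. Afterwards it also owns $r$-related storage.

\begin{thm}\label{thm:sharp}
Let $r$ be finitely supported and $e\notin\supp(r)$. The following are equivalent.
\begin{enumerate}
\item $r$ is unambiguous.
\item Every theorem of $\SLF$ holds at $r^e$, in all environments.
\item For all first-order $P,Q$, all $\rho$, and all commands $M_0,M_1$ without free identifiers, the specification
\[
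\tri PxQ\wedge\tri Px{\neg Q}\Rightarrow\tri Px\false
\]
holds at $r^e$ when $\eta_k(x)=\ff{M_k}_\rho$.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$. By Theorem~\ref{thm:conj}, it suffices to show that $r^e$ is unambiguous. If $e\in L$, the two pairs from $r^e$ in the definition have the same flag. Removing the cell $e$ reduces the condition to the one for $I$ or the one for $r$.

$(2)\Rightarrow(3)$. The specification is provable by conjunction and consequence.

$(3)\Rightarrow(1)$. Suppose that $r$ is not unambiguous. Then there are $L\supseteq\supp(r)$, heaps $h\not\sim_Lh'$ and pairs $(m_0,m_1),(m'_0,m'_1)\in r$ such that
\[
n_k:=h\bullet m_k\;\sim_L\;h'\bullet m'_k=:n'_k\qquad(k=0,1).
\]
By swapping $e$ with a fresh location in these data, we may assume that $e$ occurs neither in $L$ nor in any of the heaps. Choose stack variables and $\rho$ to name $e$, the members of $L$, and the values other than locations in the heaps.

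Let $P$ be the separating conjunction of $l\mapsto\blank$ over $l\in L$. Let $Q$ define the $\sim_L$-class of $h$. It lists the cells of $h$, with the locations outside $L$ replaced by existentially quantified variables. It also says that these variables hold distinct locations outside $L$. This is first-order, since $i$ holds a location iff $i+0\ne i$. Define
\[
M_k\;\equiv\;\letin{b{=}e.0}{\cond{b{=}0}{(e.0:=1;B_k)}{\Omega}} .
\]
Here $B_k$ is a straight-line program that builds a copy of $n_k$. It allocates one new cell for each location in $\supp(n_k)\setminus L$. It then writes the contents prescribed by $n_k$ into the cells corresponding to $\dom(n_k)$, and frees the other new cells and the other cells of $L$.

Run $M_0,M_1$ on a pair in $\EQ(\ff P_\rho)*r^e*\{(f_0,f_1)\}$. If the flag is $1$, both diverge. If it is $0$, then for large $K$ the outcomes are
\[
o_k=\res{(\pi\cdot n_k)\bullet[e\mapsto1,0]\bullet f_k}_K,
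\]
where $\pi$ fixes $L$ and sends $\supp(n_0,n_1,n'_0,n'_1)\setminus L$ outside $K$. We have $\pi\cdot h\in\ff Q_\rho$ and $(\pi\cdot m_0,\pi\cdot m_1)\in r$. Thus $\tri PxQ$ holds at $r^e$.

The supports of $\pi\cdot n_k$ and $\pi\cdot n'_k$ meet $K$ only inside $L$, and these heaps are $\sim_L$-equivalent. By~\eqref{eq:res} they are $\sim_K$-equivalent. So the formula for $o_k$ remains true with $n'_k$ in place of $n_k$. Since $\pi\cdot h'\notin\ff Q_\rho$, the triple $\tri Px{\neg Q}$ also holds at $r^e$. But both programs terminate on any heap in $P*e\mapsto0,0$, so $\tri Px\false$ fails.
\end{proof}

The unambiguous relations therefore form the largest class of finitely supported relations that is closed under $r\mapsto r^e$ and on which the abstraction theorem holds. The failure in the proof is observable. Add an operation $y$ specified by $\tri\false y\false$, and implement it by $\noop$ on one side and $\Omega$ on the other. The client $x;y$ is verified, and it terminates with only one of the two modules.

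\section{Abstraction Theorems}\label{sec:abs}

We return to the standard semantics of assertions, and take $G$ to be full. Theorem~\ref{thm:sound} speaks of ghosts. We now derive from it statements about actual programs and relations only.

\subsection{Interfaces}

Let $P$ be an assertion without free logical variables. It is \emph{garbage-free} if, whenever $h\in\ff P_\rho$, each location in $\dom(h)$ is the value of a free variable of $P$ or occurs in a field of $h$. It \emph{stores} $i$ if, whenever $h\in\ff P_\rho$ and $\rho(i)$ is a location, $\rho(i)$ occurs in a field of $h$. Both conditions are semantic, and by Lemma~\ref{lem:iso} they carry over to $A$. Points-to assertions, pure assertions conjoined with $\emp$, and the usual list and tree predicates are garbage-free.

Designate some predicate variables as the \emph{abstract predicates} of the module. \emph{Interface assertions} are given by
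\[
S::=P\mid\beta(\vec E)\mid S*S\mid S\vee S\mid\exists i.S,
\]
where $P$ is garbage-free, $\beta$ is any predicate variable, and in $\exists i.S$ the body stores $i$. Here $\beta(\vec E)$ stores $i$ if $\beta$ is an abstract predicate and $i$ is one of its arguments. A separating conjunction stores $i$ if one operand does, a disjunction if both do, and $\exists j.S$ if $j\ne i$ and $S$ does.

\emph{Interfaces} $\theta_\tau(N)$ for a term $N$ of type $\tau$ are given by
\[
\begin{array}{rcl}
\theta_\com(N)&::=&\tri SN{S'}\\
\theta_{\val\to\tau}(N)&::=&\forall i.\,\theta_\tau(N\,i)\\
\theta_{\tau'\to\tau}(N)&::=&\forall y.\,\theta_{\tau'}(y)\Rightarrow\theta_\tau(N\,y)\\
\theta_\tau(N)&::=&\theta_\tau(N)\wedge\theta_\tau(N)\mid\theta_\tau(N)\otimes S\mid\forall\beta.\,\theta_\tau(N)\mid\forall j.\,\theta_\tau(N).
\end{array}
\]
Bound variables are fresh for $N$. In the last line, $\beta$ is a predicate variable that is not an abstract predicate, and the body of $\forall j$ must store $j$. A triple stores $j$ if its precondition does, an implication if its conclusion does, a conjunction if both conjuncts do, and the other forms if their bodies do. Informally, an auxiliary variable must denote data held in the heap or in an abstract predicate. Procedure parameters are unrestricted.

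A \emph{relational environment} $\xi$ maps stack variables to $\Val$, and $n$-ary predicate variables to arbitrary functions $\Val^n\to\Rel$. Define $\rr S_\xi\in\Rel$ by $\rr P_\xi=\EQ(\ff P_\xi)$ and $\rr{\beta(\vec E)}_\xi=\xi(\beta)(\ff{\vec E}_\xi)$, interpreting $*$ by $*$, disjunction by union, and $\exists i$ by union over $\Val$.

The \emph{direct reading} of an interface is the relation $\rr\theta_{\xi,r}$ on $\ff\tau$ defined as in~\cite{BY}:
\begin{itemize}
\item a triple holds of a pair $c$ if $\qd{\rr S_\xi*r}c{\rr{S'}_\xi*r}$;
\item $\otimes S$ replaces $r$ by $r*\rr S_\xi$, and implication quantifies over all worlds $r*s$ with $s\in\Rel$;
\item stack variables range over $\Val$, identifiers over pairs from the actual semantics, and predicate variables over families of relations.
\end{itemize}
For comparison, let $\ff\theta^G_{\rho,r}$ be the set of pairs from $\ff\tau^G$ that satisfy $\theta$ in the interpretation of Theorem~\ref{thm:sound}.

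\subsection{Arbitrary Relations}

An environment $\rho$ over $A$ is \emph{tame} if $\rho(\alpha)(\vec v)=\emptyset$ whenever $\alpha$ is an abstract predicate and $\vec v$ contains a ghost. It \emph{represents} $\xi$ if it is tame, agrees with $\xi$ on stack variables, and satisfies $\re{\rho(\beta)(\vec v)}=\xi(\beta)(\vec v)$ for all $\beta$ and all $\vec v$ from $\Val$. By Lemma~\ref{lem:reify}(2), every $\xi$ is represented by some $\rho$.

\begin{lem}\label{lem:assert}\leavevmode
\begin{enumerate}
\item If $\rho$ is tame, $S$ stores $i$ and $\rho(i)\in G$, then $\re{\ff S^A_\rho}=\emptyset$.
\item If $\rho$ represents $\xi$, then $\re{\ff S^A_\rho}=\rr S_\xi$.
\end{enumerate}
\end{lem}
\begin{proof}
Both parts are by induction on $S$, using Lemma~\ref{lem:reify}(1). In (1), the case $\beta(\vec E)$ is tameness. The case $P$ holds because a cell with a ghost in one of its fields reifies to $\emptyset$.

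In (2), the case $\exists i.S$ holds because ghost witnesses contribute nothing, by (1). For the case $P$, let $H\in\ff P^A_\rho$ with $\re H\ne\emptyset$. No field of $H$ and no stack variable holds a ghost. Since $P$ is garbage-free, no address of $H$ is a ghost. Thus $H\in\Heap$ and $\re H=\{(H,H)\}$. Finally, a heap $h\in\Heap$ lies in $\ff P^A_\rho$ iff it lies in $\ff P_\xi$. This is Lemma~\ref{lem:iso} for a bijection $A\to\Loc$ that fixes the finitely many locations in $h$ and in the stack variables.
\end{proof}

Next we compare the two semantics of terms. Define continuous maps $\up:\ff\tau\to\ff\tau^G$ and $\down:\ff\tau^G\to\ff\tau$. Both are the identity at $\com$. At type $\val\to\tau$, for $v\in\Val$ and $g\in G$, put
\[
\up(f)(v)=\up(f(v)),\qquad\up(f)(g)=\bot,\qquad\down(F)(v)=\down(F(v)).
\]
At type $\tau'\to\tau$, put $\up(f)=\up\circ f\circ\down$ and $\down(F)=\down\circ F\circ\up$.

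\begin{lem}\label{lem:terms}
If no stack variable holds a ghost in $\rho$, then $\down(\ff M^G_{\rho,\up\circ\eta})=\ff M_{\rho,\eta}$.
\end{lem}
\begin{proof}
Let $\approx$ be the logical relation between $\ff\tau$ and $\ff\tau^G$ that is equality at $\com$ and the identity of $\Val$ on value arguments. It is admissible, and the imperative constructs agree on $\Val$. By induction on $M$, related environments therefore give related meanings.

It remains to show that $m\approx\up(m)$, and that $m\approx m'$ implies $m=\down(m')$. We prove both by induction on types. Only $\tau'\to\tau$ needs comment. If $y\approx y'$, then $y=\down(y')$, so $f(y)\approx\up(f(y))=\up(f)(y')$. If $f\approx F$, then $f(y)\approx F(\up(y))$, so $f(y)=\down(F)(y)$.
\end{proof}

\begin{lem}\label{lem:iface}
If $\rho$ represents $\xi$, then for every $r$,
\[
\up(\rr\theta_{\xi,r})\subseteq\ff\theta^G_{\rho,r}\qquad\mbox{and}\qquad\down(\ff\theta^G_{\rho,r})\subseteq\rr\theta_{\xi,r}.
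\]
\end{lem}
\begin{proof}
Two facts about an arbitrary environment $\rho'$ follow by induction on $\theta$.
\begin{itemize}
\item[(a)] $(\bot,\bot)\in\ff\theta^G_{\rho',r}$. The base case is (Q7).
\item[(b)] If $\rho'$ is tame, $\theta$ stores $j$ and $\rho'(j)\in G$, then $\ff\theta^G_{\rho',r}$ contains every pair. The base case is Lemma~\ref{lem:assert}(1) with (Q2).
\end{itemize}
We prove the two inclusions together, by induction on $\theta$. Triples and $\otimes$ are covered by Lemma~\ref{lem:assert}(2), and conjunction is immediate.

For a quantified stack variable, the induction hypothesis handles values in $\Val$. Ghost values matter only for the first inclusion. There (a) applies to a parameter, since $\up(f)(g)=\bot$, and (b) applies to an auxiliary variable.

For $\forall\beta$, every value $b$ of $\beta$ over $A$ represents the family $\vec v\mapsto\re{b(\vec v)}$, which gives the first inclusion. Every family is represented by some $b$, which gives the second. Tameness is unaffected, as $\beta$ is not an abstract predicate.

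Finally, consider $\forall y.\,\theta'(y)\Rightarrow\theta''(N\,y)$. Let a pair $f$ satisfy its direct reading at $r$, and let $y\in\ff{\theta'}^G_{\rho,r*s}$. Then $\down(y)\in\rr{\theta'}_{\xi,r*s}$, so $f(\down(y))\in\rr{\theta''}_{\xi,r*s}$, and so $\up(f)(y)\in\ff{\theta''}^G_{\rho,r*s}$. Exchanging $\up$ and $\down$ gives the second inclusion.
\end{proof}

\begin{thm}[Abstraction with Abstract Predicates]\label{thm:abs}
Let $\theta_1,\dots,\theta_n,\theta$ be interfaces, and suppose that $\SL$ proves
\[
\theta_1(x_1)\wedge\dots\wedge\theta_n(x_n)\;\Rightarrow\;\theta(M).
\]
Let $\xi$ be any relational environment and $r$ any relation. If $(\eta_0(x_j),\eta_1(x_j))\in\rr{\theta_j}_{\xi,r}$ for all $j$, then
\[
(\ff M_{\xi,\eta_0},\ff M_{\xi,\eta_1})\in\rr\theta_{\xi,r}.
\]
\end{thm}
\begin{proof}
Let $\rho$ represent $\xi$. By Lemma~\ref{lem:iface}, the antecedent holds at $(\rho,\up\circ\eta_0,\up\circ\eta_1,r)$. By Theorem~\ref{thm:sound}, so does $\theta(M)$. Apply $\down$, and use Lemmas~\ref{lem:iface} and~\ref{lem:terms}.
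\end{proof}

Only the last line of the derivation has to consist of interfaces. The assertions and specifications inside the derivation are arbitrary.

\subsection{Precise Interfaces}

We now allow the client to use conjunction as well. A \emph{first-order interface} has the form $\forall\vec\imath.\,\forall\vec\jmath.\,\tri S{x\,\vec\imath}{S'}$, where $S$ stores each auxiliary variable in $\vec\jmath$. It is \emph{precise at $\xi$} if, for all arguments $\vec v$ from $\Val$ and all heaps $h_0,h_1$, there is at most one tuple $(\vec u,m_0,m_1)$ with
\[
m_0\subseteq h_0,\qquad m_1\subseteq h_1,\qquad(m_0,m_1)\in\rr S_{\xi[\vec\imath\to\vec v,\vec\jmath\to\vec u]}.
\]

\begin{thm}[Abstraction with Both]\label{thm:both}
Let $\theta_1,\dots,\theta_n$ be first-order interfaces that are precise at $\xi$. Let $S_0,S_1$ be interface assertions, and let the free identifiers of $M$ be among the distinct identifiers $x_1,\dots,x_n$. Suppose that $\SLC$ proves
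\[
\theta_1(x_1)\wedge\dots\wedge\theta_n(x_n)\;\Rightarrow\;\tri{S_0}M{S_1}.
\]
For every relation $r$, if $(\eta_0(x_j),\eta_1(x_j))\in\rr{\theta_j}_{\xi,r}$ for all $j$, then
\[
\qd{\rr{S_0}_\xi*r}{(\ff M_{\xi,\eta_0},\ff M_{\xi,\eta_1})}{\rr{S_1}_\xi*r}.
\]
\end{thm}
\begin{proof}
We interpret the proof of the client on a nondeterministic machine over $\Heap_A$, and show that this machine simulates the pair of actual runs. Let $\rho$ represent $\xi$.

\emph{The machine.} Order the subsets of $\Heap_A$ by inclusion and add a new top element $\top$, meaning a fault. An \emph{action} is a function from $\Heap_A$ to this lattice. Interpret terms in ordinary cpos, with values $\Val_A$ and with actions as commands. Let $(a;b)(H)$ be $\top$ if $a(H)=\top$, and $\bigsqcup_{H'\in a(H)}b(H')$ otherwise. Let
\[
\new(F)(H)=\bigsqcup_{l\in A\setminus\dom(H)}F(l)(H\bullet[l\mapsto0,0]).
\]
The other heap operations give $\top$ at an unallocated address and otherwise act as usual, treating ghosts like any other location. All these operations are continuous, because a join is $\top$ only if one of its members is.

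Take $W=\cE$ to be the precise subsets of $\Heap_A$, with $\iota$ the identity. Let $w\Vdash\tri paq$ mean that $a(H)\sqsubseteq q*w*u$ for all $u\subseteq\Heap_A$ and all $H\in p*w*u$. Conditions (T1)--(T3) and the frame rule are immediate. The other rules of Figure~\ref{fig:rules} for triples are the usual rules of partial correctness, with $w*u$ carried along unchanged. For conjunction we may take $u$ to be a singleton. Then $w*u$ is precise, so $(q*w*u)\cap(q'*w*u)=(q\cap q')*w*u$. By Lemma~\ref{lem:general}, this is a model of $\SLC$.

\emph{The simulation.} For an action $a$ and a pair $c$ of actual commands, define
\[
a\rhd c\iff\qd{\re H*r}c{\re{a(H)}*r}\mbox{ for all $H$ with $a(H)\ne\top$.}
\]
Extend $\rhd$ to all types as a logical relation, with value arguments ranging over $\Val$. We claim that every term has $\rhd$-related meanings when its identifiers have $\rhd$-related meanings and its stack variables have values in $\Val$. By induction on terms, it suffices to check admissibility and the imperative constructs.

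For admissibility, let $a_n\rhd c_n$ be a chain with limit $(a,c)$, and let $a(H)\ne\top$. Then $a_n(H)\subseteq a(H)$, so (Q1) gives $\qd{\re H*r}{c_n}{\re{a(H)}*r}$ for all $n$. Now (Q7) gives the same for $c$. It also gives $\bot\rhd(\bot,\bot)$.

For sequencing, let $a\rhd c$, $b\rhd d$ and $(a;b)(H)\ne\top$. Every $H'\in a(H)$ has $b(H')\subseteq(a;b)(H)$. So (Q1) and (Q2) give $\qd{\re{a(H)}*r}d{\re{(a;b)(H)}*r}$, and (Q4) applies.

For allocation, we check the premise of (Q5) at each $l\in\Loc$. If $l\in\dom(H)$, then $\re H*\delta(l,0,0)$ is empty. Otherwise it equals $\re{H\bullet[l\mapsto0,0]}$, and we use the hypothesis for the body at $l$, with (Q1).

For the other heap operations we may assume that $\re H\ne\emptyset$ and that the address is in $\dom(H)$. The cell at that address then reifies to some $\delta(l,u,v)$, so (Q6) and (Q3) apply. Conditionals take the same branch in all three runs. This proves the claim.

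\emph{The abstract module.} Let $x$ be one of the $x_j$, with interface $\forall\vec\imath.\,\forall\vec\jmath.\,\tri S{x\,\vec\imath}{S'}$. For $\vec v,\vec u$ from $\Val_A$, let $p_{\vec v,\vec u}$ and $q_{\vec v,\vec u}$ be the meanings of $S$ and $S'$ over $A$ in $\rho[\vec\imath\to\vec v,\vec\jmath\to\vec u]$. Define
\[
a_x(\vec v)(H)=\bigcap\bigl\{\,q_{\vec v,\vec u}*\{H''\}\;\bigm|\;H=H'\bullet H''\mbox{ and }H'\in p_{\vec v,\vec u}\,\bigr\},
\]
where the intersection ranges over $\vec u,H',H''$ and the empty intersection is $\top$. By construction, $a_x$ satisfies the interface of $x$ on the machine, at the world $\{[]\}$.

We show that $a_x\rhd(\eta_0(x),\eta_1(x))$. Let $\vec v$ be from $\Val$, and suppose that $a_x(\vec v)(H)\ne\top$ and $\re H\ne\emptyset$. In any decomposition as above, $\re{H'}\ne\emptyset$. By Lemma~\ref{lem:assert}, $\vec u$ contains no ghost and $\re{H'}\subseteq\rr S_{\xi[\vec\imath\to\vec v,\vec\jmath\to\vec u]}$. The pair in $\re{H'}$ consists of subheaps of the pair in $\re H$. Precision therefore determines $\vec u$ and $\re{H'}$, and Lemma~\ref{lem:reify}(3) determines $H'$. So the intersection has exactly one member. Evaluating $S$ and $S'$ at $\vec v,\vec u$, we obtain
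\[
\re H\subseteq\rr S*\re{H''},\qquad\re{a_x(\vec v)(H)}=\rr{S'}*\re{H''}.
\]
The required quadruple follows from the hypothesis on $x$, by (Q3) and (Q1).

\emph{Conclusion.} Let $a$ be the meaning of $M$ on the machine when each $x_j$ denotes $a_{x_j}$. Since the machine is a model of $\SLC$, we have $a(H)\sqsubseteq\ff{S_1}^A_\rho$ for every $H\in\ff{S_0}^A_\rho$. By the claim, $a\rhd(\ff M_{\xi,\eta_0},\ff M_{\xi,\eta_1})$. Take the union over these $H$, using (Q1) and (Q2), and apply Lemma~\ref{lem:assert}(2).
\end{proof}

\section{Examples}

\begin{exa}
The relations for the counter and the buffer in~\cite[Section~9]{BY} are biprecise, so Theorem~\ref{thm:conj} covers them. By Lemma~\ref{lem:unamb}(1), it also covers the comparison of a precise implementation with one that leaks storage. For an unambiguous relation with no precise projection, fix a location $l$ and take all pairs of the forms
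\[
([l\mapsto0,0],\;[l\mapsto0,0]\bullet m)\qquad\mbox{and}\qquad([l\mapsto1,0]\bullet m,\;[l\mapsto1,0]).
\]
The cell $l$ tells us from which side the heap of the client can be recovered.
\end{exa}

\begin{exa}
One might expect conjunction to be sound as soon as $\EQ(-)*r$ preserves binary intersections; compare~\cite[Section~10]{BY}. This is not so. Let $r$ relate any two heaps with disjoint domains. In a pair from $\EQ(p)*r$, the part satisfying $p$ lies exactly on the common domain, so intersections are preserved. Now consider $\letin{i{=}\new}\noop$, run on both sides with precondition $\emp$. Representing the two new cells by different locations establishes the postcondition $\emp$. Representing them by the same location establishes $\neg\emp$. The command terminates, so the conjunction rule fails at $r$.
\end{exa}

\begin{exa}
The following interface describes any number of counters, using an abstract predicate $\alpha$:
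\[
\begin{array}{l@{\qquad}l}
\forall i.\tri{i\mapsto\blank}{\key{mk}\,i}{\alpha(i)}&
\forall i.\tri{\alpha(i)}{\key{inc}\,i}{\alpha(i)}\\[.5ex]
\forall i.\tri{\alpha(i)}{\key{del}\,i}\emp&
\forall i,g.\tri{\alpha(i)*g\mapsto\blank}{\key{get}\,i\,g}{\alpha(i)*g\mapsto\blank}.
\end{array}
\]
One implementation keeps the count in the cell $i$. The other keeps its negation in a second cell.
\[
\begin{array}{l|l|l}
\key{mk}\,i&i.0:=0&\letin{j{=}\new}{i.0:=j}\\
\key{inc}\,i&\letin{v{=}i.0}{i.0:=v{+}1}&\letin{j{=}i.0}{\letin{v{=}j.0}{j.0:=v{-}1}}\\
\key{get}\,i\,g&\letin{v{=}i.0}{g.0:=v}&\letin{j{=}i.0}{\letin{v{=}j.0}{g.0:=0{-}v}}\\
\key{del}\,i&\free(i)&\letin{j{=}i.0}{(\free(j);\free(i))}
\end{array}
\]
Let $\xi(\alpha)(l)$ consist of the pairs $([l\mapsto n,v],\;[l\mapsto l',v]\bullet[l'\mapsto-n,0])$ with $n$ an integer. The four pairs of operations satisfy the direct readings at $r=I$, and the interfaces are precise at $\xi$. Suppose that $\tri PMQ$ is derived from this interface in $\SL$ or in $\SLC$, with $P,Q$ garbage-free. Outcomes related by $T(\EQ(q))$ are equal. So by Theorem~\ref{thm:abs} or Theorem~\ref{thm:both}, the client has the same outcome with both implementations on every heap in $P$. This holds although the interface says nothing about the value that $\key{get}$ returns.
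\end{exa}

\begin{exa}\label{exa:bad}
Theorem~\ref{thm:abs} fails for $\SLC$, even when $r=I$. We adapt the example of~\cite{TBY}. Write $C$ for $c\mapsto0,0$ and $m$ for the heap that it denotes, and consider
\[
\tri Cx{\alpha*\beta}\wedge\tri CxC,\qquad\tri{C*(\alpha\vee\beta)}y\emp .
\]
By conjunction and~\eqref{eq:bad}, these imply $\tri C{x;y}\emp$. Take $\xi(\alpha)=\{(m,[])\}$ and $\xi(\beta)=\{([],m)\}$. The pair $(\noop,\noop)$ satisfies both triples for $x$. The precondition of $y$ denotes the empty relation, so $(\noop,\Omega)$ satisfies the triple for $y$. The client distinguishes the two modules. Replacing the triples for $x$ by $\tri Cx{C\wedge(\alpha*\beta)}$ gives a derivation in $\SL$. Hence $\wedge$, read as intersection, cannot be added to the grammar of interface assertions.

Garbage-freeness cannot simply be dropped either. The specification $\tri\true x\true\Rightarrow\tri\alpha x\true$ is provable, and its direct reading fails for $(\noop,\noop)$ with the same $\xi$.
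\end{exa}

\section{Conclusion and Future Work}

Both of the parametric models asked for in~\cite{BY} exist. The conjunction rule is sound at unambiguous relations, and for modules with an uninitialized state at no others. Explicit quantification over invariants is compatible with arbitrary relations and with the full rule of consequence. The two extensions can be combined for precise first-order interfaces, and cannot be combined in general.

Some questions remain. We have not extended Theorem~\ref{thm:both} to module operations that take procedures as arguments, although clients may use such procedures internally. Theorem~\ref{thm:sharp} concerns $r^e$, and does not say that conjunction fails at every ambiguous $r$ without an uninitialized state. Finally, our encoding of relations relies on locations having no structure, so address arithmetic would need a further argument.

\end{document}
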